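\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathcal E}
\newcommand{\Ht}{\widetilde H}
\newcommand{\Or}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SOt}{\widetilde{\mathrm{SO}}{}^+}
\newcommand{\Nn}{\mathrm N}
\newcommand{\mon}{\operatorname{Mon}^2}
\newcommand{\monlt}{\operatorname{Mon}^2_{\mathrm{lt}}}
\newcommand{\ms}{\mathrm{ms}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}

\title[Monodromy of moduli spaces on Abelian surfaces]
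{A short computation of the locally trivial monodromy of moduli spaces of sheaves on Abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Buelli's theorem on the locally trivial monodromy group of the irreducible symplectic varieties attached to a non-primitive Mukai vector on an Abelian surface. Our monodromy operators come from deforming the surface and from twisting and dualizing one-dimensional sheaves. They live on two different moduli spaces, and a lattice argument shows that they generate the expected group whichever parallel transport is used to compare them. No Fourier--Mukai transform has to be computed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

By the Global Torelli Theorem of Bakker and Lehn \cite{BL22}, the bimeromorphic classification of singular symplectic varieties in a given deformation class rests on knowing the locally trivial monodromy group $\monlt$. Moduli spaces of sheaves on K3 and Abelian surfaces supply infinitely many such classes \cite{PR23}. For K3 surfaces the group was found by Onorati, Perego and Rapagnetta \cite{OPR24}.

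For an Abelian surface $S$ one considers the Albanese fiber $K_v(S,H)$ of the moduli space. Given a lattice $\Lambda$, let $\Nn(\Lambda)$ be the group of orientation preserving isometries $g$ that act on the discriminant group as $\det(g)\cdot\id$. If $v$ is primitive and $v^2>4$, the monodromy group of $K_v(S,H)$ is $\Nn(H^2(K_v(S,H),\Z))$, by Markman \cite{Mar23} and Mongardi \cite{Mon16}. Buelli \cite{Bue25} extended this to non-primitive vectors in the following two statements, which we reprove here.

\begin{thmintro}[Theorem \ref{main}]\label{A}
Let $S$ be an Abelian surface, $v=mw$ a Mukai vector with $m>1$, $w$ primitive and $w^2>4$, and $H$ a $v$-generic polarization. Every irreducible symplectic variety $X$ in the locally trivial deformation class of $K_v(S,H)$ satisfies
\[\monlt(X)=\Nn(H^2(X,\Z)).\]
\end{thmintro}

\begin{thmintro}[Theorem \ref{main}]\label{B}
For $X$ as above, let $i\colon Z\to X$ be the inclusion of a connected component of the most singular locus. Then $Z$ is an irreducible holomorphic symplectic manifold deformation equivalent to $K_w(S,H)$, the map $i^*\colon H^2(X,\Q)\to H^2(Z,\Q)$ is bijective, and $g\mapsto i^*g(i^*)^{-1}$ is an isomorphism
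\[i^\sharp\colon\monlt(X)\longrightarrow\mon(Z).\]
\end{thmintro}

The proof in \cite{Bue25}, the only one we know of, follows \cite{Mar23} and \cite{OPR24}. It builds a groupoid out of deformations and derived equivalences, among them the Poincar\'e transform, its dual, and a relative transform on an elliptic surface. It determines how each of these acts on cohomology and on orientations, and then realizes Markman's generators of $\Nn$ as words in the groupoid. It also computes $i^*$ explicitly.

None of these steps is needed here. Like \cite{Bue25}, we rely on the results of Perego and Rapagnetta on the deformation class and the second cohomology of $K_v(S,H)$, and on the upper bound for the monodromy in the smooth case. Fourier--Mukai transforms occur in the proofs of those results, but we use only the statements.

\subsection*{Outline of the proof}
Put $w^2=2k$ and $\Lambda=U^{\oplus3}\oplus\langle-2k\rangle$. We look at two Mukai vectors on one surface, polarized by a class $h$ of square $2k$.
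\begin{itemize}
\item For $m(1,0,-k)$, deformations of the surface give the group $\SO^+(U^{\oplus3})$.
\item For $m(0,h,k)$, deformations and the twist by one line bundle give all Eichler transvections along the class $p$ of a point. Dualizing gives an element of $\Nn$ of determinant $-1$.
\end{itemize}
The two moduli spaces are deformation equivalent. The main observation is that we do not need to know where a parallel transport sends $p$. The transvections along \emph{any} isotropic vector of divisibility one, together with $\SO^+(U^{\oplus3})$, generate the determinant one subgroup of $\Nn(\Lambda)$ (Lemma \ref{key}). Hence $\Nn(\Lambda)\subseteq\monlt(X)$.

Conversely, restriction to $Z$ conjugates $\monlt(X)$ into $\mon(Z)\subseteq\Nn(\Lambda)$. Since $\Nn(\Lambda)$ is not conjugate to a proper subgroup of itself (Lemma \ref{rigid}), all these inclusions are equalities.

The idea of restricting to the most singular locus is taken from \cite{OPR24} and \cite{Bue25}. Generating $\SO^+(U^{\oplus3})$ by transvections that fix various polarizations is due to Mongardi and Rapagnetta \cite[Section 3]{MR21}, and choosing those polarizations in one chamber is as in \cite{OPR24} and \cite{Bue25}. Operators from two models of one deformation class are also combined in \cite{MR21} and \cite{Ono22}, there by means of an explicit comparison.

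\subsection*{Plan of the paper}
Section \ref{s1} states the geometric results that we quote. Section \ref{s2} deals with the most singular locus, Section \ref{s3} constructs the monodromy operators, and Section \ref{s4} proves the two theorems. Appendix \ref{app} contains the notation for lattices and the two lemmas mentioned above.

\section{Preliminaries}\label{s1}

In this section we fix notation and list the known facts on which the proof depends. We work over $\C$.

\subsection{Locally trivial monodromy operators}
We follow the terminology of \cite{BL22}. A proper family is \emph{locally trivial} if, near each point of the total space, it is the product of an open set of the fiber with an open set of the base. A \emph{locally trivial parallel transport operator} is a composition of maps on $H^2(-,\Z)$ induced by paths in locally trivial families of primitive symplectic varieties and by isomorphisms of such varieties. It is an isometry for the Beauville--Bogomolov--Fujiki forms. The operators from $X$ to itself form the group $\monlt(X)$, which is the usual group $\mon(X)$ when $X$ is smooth.

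For a reduced complex space $X$, put $X_0=X$ and let $X_{j+1}$ be the reduced singular locus of $X_j$. The last nonempty $X_j$ is the \emph{most singular locus} $X^\ms$. It is smooth and closed.

\subsection{Moduli spaces of sheaves on Abelian surfaces}\label{moduli}
The Mukai lattice $\Ht(S,\Z)$ of an Abelian surface $S$ is its even cohomology, with the unimodular pairing
\[(r,\xi,a)\cdot(r',\xi',a')=\xi\cdot\xi'-ra'-r'a.\]
We write $(r,\xi,a)^\vee=(r,-\xi,a)$. The Mukai vector of a sheaf is its Chern character. An \emph{$(m,k)$-triple} $(S,v,H)$ consists of $S$, a Mukai vector $v=mw$ with $w$ primitive and $w^2=2k>0$, and a $v$-generic polarization $H$. Unless it is an auxiliary triple for a smaller multiple of $w$, we assume $(m,k)\neq(1,1),(1,2)$.

As in \cite{Bue25}, $v$-generic means general with respect to $v$ in the sense of \cite[Section 2.1.2]{PR23}. It suffices that $h=c_1(H)$ lie on no \emph{$v$-wall} \cite[Lemma 2.9]{PR23}. For $v=(r,\xi,a)$, the walls are the hyperplanes $D^\perp$ given by the following nonzero classes $D\in\NS(S)$.
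\begin{itemize}
\item If $r>0$, those with $-|v|\leq D^2<0$, where $|v|=r^2v^2/4+r^2/2$.
\item If $r=0$ and $a\neq0$, those of the form $a'\xi-a\xi'$, where $(0,\xi',a')$ is the Mukai vector of a subsheaf of a pure sheaf with Mukai vector $v$.
\end{itemize}
The walls are locally finite in the ample cone, and stability and semistability are constant on each chamber of their complement \cite[Section 2.1.1]{PR23}.

Let $M_v$ be the moduli space of $H$-semistable sheaves with Mukai vector $v$. The group $A=S\times\hat S$ acts on it by translations and tensor products. Let $a_v\colon M_v\to A$ be Yoshioka's Albanese map \cite[Section 4.1]{Yos01}, which is additive on direct sums up to a constant. We write $K_v=K_v(S,H)$ for any fiber of $a_v$.

\begin{thm}[{\cite[Theorem 4.4]{KLS06}, \cite[Theorems 1.7, 1.10, Section 2.2]{PR23}}]\label{PR}
Let $(S,v,H)$ be an $(m,k)$-triple.
\begin{enumerate}
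\item $M_v$ is irreducible and its stable locus is dense. The map $a_v$ is \'etale locally trivial, and $A$ permutes its fibers transitively.
\item $K_v$ is a simply connected projective irreducible symplectic variety of dimension $v^2-2$. Its locally trivial deformation class depends only on $(m,k)$.
\end{enumerate}
\end{thm}

For a flat family $\EE$ of sheaves on $S$ with base $T$, let $\kappa(\EE)$ be the K\"unneth component of $\ch(\EE)$ in $\Ht(S,\Q)\otimes H^2(T,\Q)$. Pairing it with $\alpha\in\Ht(S,\Z)$ gives a class $\alpha\cdot\kappa(\EE)\in H^2(T,\Q)$.

\begin{thm}[{\cite[Theorem 1.6, Section 4]{PR24}}]\label{lambda}
For each fiber $K$ of $a_v$ there is a bijective isometry $\lambda_K\colon v^\perp\to H^2(K,\Z)$. With a suitable global sign, $\lambda_K(\alpha)$ is the unique class that pulls back to $\alpha\cdot\kappa(\EE)$ for every flat family $\EE$ of stable sheaves in $K$.
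\end{thm}

In particular $H^2(K,\Z)\simeq U^{\oplus3}\oplus\langle-2k\rangle$. We set
\[G_v=\lambda_K^{-1}\monlt(K)\lambda_K\subseteq\Or(v^\perp).\]

\begin{lem}\label{natural}
The isomorphisms between fibers of $a_v$ given by elements of $A$ commute with the maps $\lambda_K$. In particular, $G_v$ does not depend on $K$.

Suppose that an operation on flat families preserves stability, induces an automorphism $f$ of $M_v$, and replaces $\kappa(\EE)$ by $(g\otimes\id)\kappa(\EE)$, where $g\in\Or(\Ht(S,\Z))$ and $g(v)=\pm v$. Then $g|_{v^\perp}\in G_v$.
\end{lem}

\begin{proof}
The fibers of $a_v$ are compact and simply connected, so $f$ maps each fiber $K$ onto a fiber $K'$. The class $f^*\lambda_{K'}(g\alpha)$ pulls back to $g\alpha\cdot(g\otimes\id)\kappa(\EE)=\alpha\cdot\kappa(\EE)$, so it equals $\lambda_K(\alpha)$. Elements of the connected group $A$ are operations with $g=\id$, which gives the first claim. For the second, compose $f$ with an element of $A$ taking $K'$ to $K$. The result is an automorphism of $K$ whose pushforward is $\lambda_Kg\lambda_K^{-1}$.
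\end{proof}

These constructions work in families.

\begin{prop}[{\cite[Proposition 2.14, Section 2.3]{PR23}, \cite[Section 4]{PR24}}]\label{families}
Let $\mathcal S\to T$ be an Abelian scheme of relative dimension two over a smooth connected variety. Let $\mathcal H$ be a relatively ample line bundle, and let $v_t=(r,jc_1(\mathcal H_t),a)$ be Mukai vectors of type $(m,k)$. The points $t$ for which $\mathcal H_t$ is $v_t$-generic form a Zariski open set $T^\circ$. Locally on $T^\circ$, the varieties $K_{v_t}$ form a locally trivial family, and the isometries $\lambda$ form an isomorphism of local systems.
\end{prop}

The last assertion holds because $\kappa$ of the universal quotient is a global class on the relative Quot scheme.

Finally we recall the singularities of $M_v$. A point of $M_v$ is a sheaf $\bigoplus F_j^{\oplus n_j}$, with the $F_j$ stable and pairwise non-isomorphic. By genericity $F_j$ has Mukai vector $m_jw$ for some $m_j$. The unordered list of pairs $(n_j,m_j)$ is the \emph{type} of the point.

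\begin{prop}\label{strata}
The connected components of the sets $(M_v)_j\setminus(M_v)_{j+1}$ are the connected components of the loci of fixed type.
\end{prop}

This is a standard consequence of three results. First, $M_v$ is \'etale locally a quiver variety, compatibly with automorphism groups of objects (\cite[Theorem 5.11]{Dav24}, see also \cite{BMM21}). Second, the loci of fixed type in a quiver variety are its symplectic leaves \cite[Theorem 1.9]{BS21}. Third, the leaves of a symplectic variety $X$ are the connected components of the sets $X_j\setminus X_{j+1}$ \cite[Theorem 2.3]{Kal06}.

\subsection{The smooth case}
If $(S,w,H)$ is a $(1,k)$-triple with $k>2$, then $K_w$ is an irreducible holomorphic symplectic manifold of generalized Kummer type \cite[Theorem 0.2]{Yos01}. We need only the upper bound on its monodromy.

\begin{thm}[{\cite[Theorem 4.3]{Mon16}, \cite[Theorem 1.4]{Mar23}}]\label{smooth}
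For such a triple, $\mon(K_w)\subseteq\Nn(H^2(K_w,\Z))$.
\end{thm}

\section{Restriction to the most singular locus}\label{s2}

Throughout this section $(S,v,H)$ is an $(m,k)$-triple with $m>1$ and $k>2$. We show that each monodromy operator of $K_v$ induces one on any component of $K_v^\ms$. A loop may permute these components, so we first compare them.

\begin{prop}\label{components}
Every connected component of $K_v^\ms$ is isomorphic to $K_w$. The components are permuted transitively by automorphisms of $K_v$ that act trivially on $H^2(K_v,\Z)$.
\end{prop}

\begin{proof}
Let $Y\subseteq M_v$ be the locus of type $(m,1)$, consisting of the sheaves $F^{\oplus m}$ with $F\in M_w$. The locus of any fixed type is the image of a dense open subset of the irreducible variety $\prod M_{m_jw}$. So it is connected, and taking $F_j=F^{\oplus m_j}$ shows that its closure contains $Y$. By Proposition \ref{strata}, each component of $M_v^\ms$ is a closed locus of fixed type. Hence $M_v^\ms=Y$. The bijective morphism $M_w\to Y$ of smooth varieties is an isomorphism.

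Since $a_v$ is \'etale locally trivial, $K_v^\ms=K_v\cap Y$. Up to a constant we have $a_v(F^{\oplus m})=m\,a_w(F)$, so this intersection is a finite union of fibers of $a_w$.

Given two of these fibers, choose an element of $A$ taking the first to the second. It takes $K_v$ to a fiber of $a_v$ that meets $K_v$, so it preserves $K_v$. It acts trivially on $H^2(K_v,\Z)$ by Lemma \ref{natural}.
\end{proof}

\begin{lem}\label{transport}
Let $g\colon H^2(X,\Z)\to H^2(X',\Z)$ be a locally trivial parallel transport operator, and let $i\colon Z\to X$ be a connected component of $X^\ms$. There are a connected component $i'\colon Z'\to X'$ of $(X')^\ms$ and a parallel transport operator $\bar g\colon H^2(Z,\Z)\to H^2(Z',\Z)$, through smooth families of compact K\"ahler manifolds, such that $i'^*g=\bar g\,i^*$.
\end{lem}

\begin{proof}
This is clear for isomorphisms and is stable under composition. So let $g$ come from a path in a locally trivial family, whose base $T$ we may take to be reduced. By local triviality, the most singular loci of the fibers form a closed subspace $\mathcal Y$ that is smooth and proper over $T$. In its Stein factorization $\mathcal Y\to T'\to T$, the second map is a finite covering. Lift the path to $T'$, starting at the point corresponding to $Z$, and let $\bar g$ be the transport along the lift. The identity holds because restriction is a morphism of local systems on $T'$.
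\end{proof}

If one of $Z$ and $Z'$ is irreducible holomorphic symplectic, so are all members of these families, because they are K\"ahler deformations of it.

\begin{cor}\label{restrict}
Let $i\colon Z\to K_v$ be a connected component of $K_v^\ms$. For each $g\in\monlt(K_v)$ there is $g_Z\in\mon(Z)$ with $i^*g=g_Z\,i^*$.
\end{cor}

\begin{proof}
Take $i'\colon Z'\to K_v$ and $\bar g$ as in Lemma \ref{transport}. By Proposition \ref{components} there is an isomorphism $\sigma\colon Z\to Z'$ with $\sigma^*i'^*=i^*$ on $H^2$. Put $g_Z=\sigma^*\bar g$.
\end{proof}

\section{Monodromy operators on two moduli spaces}\label{s3}

In this section we construct all the operators that we need. The transvections $t(e,x)$ and the groups $E(e)$ are defined in Appendix \ref{app}. Isometries of $H^2(S,\Z)$ are extended to $\Ht(S,\Z)$ by the identity on $H^0\oplus H^4$.

\subsection{Operators coming from the surface}

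\begin{lem}\label{surface}
Let $(S,v,H)$ be an $(m,k)$-triple with $v=(r,jh,a)$, where $h=c_1(H)$. If $g\in\SO^+(H^2(S,\Z))$ fixes $h$, then $g|_{v^\perp}\in G_v$.
\end{lem}

\begin{proof}
We have $g=\wedge^2u$ for some $u\in\mathrm{SL}(H^1(S,\Z))$ (\cite{Shi78}, see also \cite[Section 3]{MR21}). Since $u$ preserves the polarization, it takes a symplectic basis to a symplectic basis. These two bases of $(S,h)$ give two points of the Siegel upper half space, and transport along a path joining them is $u$.

Divide by a sufficiently small congruence subgroup \cite[Chapter 8]{BiL04}. We obtain a family over a base $T$ as in Proposition \ref{families}, and a path in $T$ which has fiber $(S,h)$ at both ends and induces $g$. Its endpoints lie in $T^\circ$, and $T\setminus T^\circ$ has real codimension at least two, so we can move the path into $T^\circ$. Now apply Proposition \ref{families} along the path, using Lemma \ref{natural} to pass between fibers of the Albanese map.
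\end{proof}

\subsection{Choice of the surface}
Let $e_j,f_j$, for $j=1,2,3$, be the standard bases of the summands of $U^{\oplus3}=U_1\oplus U_2\oplus U_3$. Put
\[v_1=m(1,0,-k),\qquad h=e_2+kf_2,\qquad y=e_3-nf_3,\]
where $n>\max(|v_1|,km^2)$ is an integer. The sublattice $\Z h\oplus\Z y$ is primitive of signature $(1,1)$. The period map for two-dimensional complex tori is surjective \cite[Theorem II]{Shi78}. A very general period orthogonal to $h$ and $y$ therefore gives a torus $S$ with
\[H^2(S,\Z)=U^{\oplus3},\qquad\NS(S)=\Z h\oplus\Z y.\]
As $h^2=2k>0$, after changing the sign of the marking if necessary, $h$ is the class of an ample line bundle $H$. Put $v_0=m(0,h,k)$.

Both $(S,v_1,H)$ and $(S,v_0,H)$ are $(m,k)$-triples. Indeed, a nonzero class of $\NS(S)$ orthogonal to $h$ has square at most $-2n$, so $h$ lies on no $v_1$-wall. It lies on no $v_0$-wall because
\begin{equation}\label{sub}
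c_1(F)\in\Z h\quad\text{for every subsheaf $F$ of a sheaf with Mukai vector $v_0$.}
\end{equation}
To see this, write $c_1(F)=ah+by$. Both $c_1(F)$ and $mh-c_1(F)$ are effective or zero, so $0\leq a\leq m$. Effective classes on $S$ have nonnegative square, so $nb^2\leq ka^2<n$ and $b=0$.

\subsection{Sheaves of positive rank}
We have $v_1^\perp=U^{\oplus3}\oplus\Z\delta$, where $\delta=(1,0,k)$ has square $-2k$.

\begin{prop}\label{rankone}
The group $G_{v_1}$ contains $\SO^+(U^{\oplus3})$.
\end{prop}

\begin{proof}
For $s\gg0$ the class $h'=sh+y$ lies in the same $v_1$-chamber as $h$. It thus defines the same moduli space and the same group $G_{v_1}$. Let $e$ be $e_1$ or $f_1$. By Lemma \ref{surface}, we have $t(e,x)\in G_{v_1}$ whenever $x\in U_2\oplus U_3$ is orthogonal to $h$ or to $h'$. The vectors $e_3$, $f_3$ and $e_2-kf_2$ are orthogonal to $h$, and $f_2-sf_3$ is orthogonal to $h'$. These four vectors generate $U_2\oplus U_3$. Since $t(e,x)$ is additive in $x$, Theorem \ref{GHS}(2) concludes the proof.
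\end{proof}

\subsection{Sheaves of rank zero}
Put $p=(0,0,-1)\in v_0^\perp$. It is isotropic. It has divisibility one in $v_0^\perp$, because it pairs to $1$ with $(1,e_2,0)\in v_0^\perp$.

\begin{prop}\label{rankzero}
The group $G_{v_0}$ contains $E(p)$ and an element of $\Nn(v_0^\perp)$ of determinant $-1$.
\end{prop}

\begin{proof}
\emph{Twisting.} Let $L$ be a line bundle of class $y$. By \eqref{sub} and $h\cdot y=0$, tensoring a sheaf with Mukai vector $v_0$ by $L$ changes the Mukai vector of none of its subsheaves. So it preserves stability and semistability, and gives an automorphism of $M_{v_0}$. It multiplies $\kappa$ by $\exp(y)$, and \eqref{eichler} gives
\[\exp(y)(r,\xi,a)=\bigl(r,\ \xi+ry,\ a+\xi\cdot y+\tfrac12ry^2\bigr)=t(p,y)(r,\xi,a).\]
By Lemma \ref{natural}, $t(p,y)\in G_{v_0}$.

Let $h^\perp$ be the orthogonal complement of $h$ in $H^2(S,\Z)$, and consider its subgroup
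\[B=\{x\in h^\perp: t(p,x)\in G_{v_0}\}.\]
It contains $y$. By Lemma \ref{surface} it is invariant under the stabilizer of $h$ in $\SO^+(H^2(S,\Z))$. From $t(e_1,f_3)y=y-e_1$ and $t(f_1,f_3)y=y-f_1$ we get $e_1,f_1\in B$. For $x\in h^\perp\cap U_1^\perp$ we have $t(f_1,x)e_1=e_1+x-\frac12x^2f_1$, so $x\in B$. Thus $B=h^\perp$. The orthogonal complement of $p$ in $v_0^\perp$ is $h^\perp\oplus\Z p$, so $E(p)\subseteq G_{v_0}$.

\emph{Dualizing.} The functor $F\mapsto\mathcal Ext^1(F,H)$ is an involution on pure one-dimensional sheaves, and it exchanges saturated subsheaves with pure quotients (compare \cite{Mai10}). It sends the Mukai vector $(0,\xi,a)$ to $(0,\xi,\xi\cdot h-a)$, and hence the slope $\mu=a/(\xi\cdot h)$ to $1-\mu$. So it preserves $v_0$, stability and semistability.

A flat family $\EE$ of such sheaves has a two-term locally free resolution, whose dual is again injective on every fiber. The functor therefore preserves flat families and commutes with base change, and it induces an involution of $M_{v_0}$. It replaces $\ch(\EE)$ by $-\exp(h)\sum_j(-1)^j\ch_j(\EE)$. Hence it replaces $\kappa(\EE)$ by $(g\otimes\id)\kappa(\EE)$, where
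\[g(\alpha)=\exp(h)\,\alpha^\vee.\]
We have $g(v_0)=-v_0$, so $g|_{v_0^\perp}\in G_{v_0}$ by Lemma \ref{natural}.

Multiplication by $\exp(h)$ is unipotent and $H^2(S,\Z)$ has signature $(3,3)$. So $g$ has determinant $1$ and reverses the orientation of $\Ht(S,\Z)$. Since $g$ negates the positive vector $v_0$, its restriction to $v_0^\perp$ has determinant $-1$ and preserves the orientation. Since $\Ht(S,\Z)$ is unimodular, the discriminant groups of $v_0^\perp$ and $\Z(0,h,k)$ are equivariantly isomorphic, and $g$ acts on them as $-\id$. Thus $g|_{v_0^\perp}\in\Nn(v_0^\perp)$.
\end{proof}

\section{The locally trivial monodromy group}\label{s4}

We now combine the two moduli spaces of Section \ref{s3} to bound the monodromy group from below, and then use Section \ref{s2} to show that the bound is attained.

\subsection{The lower bound}

\begin{thm}\label{lower}
For every $(m,k)$-triple, $\Nn(H^2(K_v,\Z))\subseteq\monlt(K_v)$.
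\end{thm}

\begin{proof}
The statement is invariant under locally trivial deformation, so by Theorem \ref{PR}(2) it suffices to treat $v_1$. The same theorem gives a locally trivial parallel transport operator from $K_{v_0}$ to $K_{v_1}$. Choose any one, and view it as an isometry $\psi\colon v_0^\perp\to v_1^\perp$. Then $\psi G_{v_0}\psi^{-1}=G_{v_1}$.

By Propositions \ref{rankone} and \ref{rankzero}, the group $G_{v_1}$ contains $\SO^+(U^{\oplus3})$ and $E(\psi(p))$, where $\psi(p)$ is isotropic of divisibility one. By Lemma \ref{key} it contains $\SOt(v_1^\perp)$, which is the kernel of the determinant on $\Nn(v_1^\perp)$. By Proposition \ref{rankzero} it also contains an element of $\Nn(v_1^\perp)$ of determinant $-1$.
\end{proof}

\subsection{The main results}

\begin{thm}\label{main}
Let $(S,v,H)$ be an $(m,k)$-triple with $m>1$ and $k>2$. Let $X$ be an irreducible symplectic variety in the locally trivial deformation class of $K_v$, and let $i\colon Z\to X$ be a connected component of $X^\ms$. Then $Z$ is an irreducible holomorphic symplectic manifold deformation equivalent to $K_w$, the map $i^*$ is bijective on $H^2(-,\Q)$, and
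\[\monlt(X)=\Nn(H^2(X,\Z)),\qquad i^*\monlt(X)(i^*)^{-1}=\mon(Z).\]
\end{thm}

\begin{proof}
By Lemma \ref{transport} we may assume $X=K_v$. Then $Z\simeq K_w$ by Proposition \ref{components}. Choose any isometries of $H^2(X,\Z)$ and $H^2(Z,\Z)$ with $\Lambda=U^{\oplus3}\oplus\langle-2k\rangle$, so that $i^*$ becomes an endomorphism $\varphi$ of $\Lambda_\Q$. Write $G=\monlt(X)$ and $\Nn=\Nn(\Lambda)$.

We have $\varphi\neq0$, because an ample class restricts to an ample class on $Z$. By Corollary \ref{restrict} the kernel of $\varphi$ is invariant under $G$, and $G\supseteq\Nn$ by Theorem \ref{lower}. So $\varphi$ is invertible by Lemma \ref{rigid}(1). Theorem \ref{lower}, Corollary \ref{restrict} and Theorem \ref{smooth} now give
\[\varphi\,\Nn\,\varphi^{-1}\ \subseteq\ \varphi\,G\,\varphi^{-1}\ \subseteq\ \mon(Z)\ \subseteq\ \Nn.\]
The two ends are equal by Lemma \ref{rigid}(2). Hence $G=\Nn$ and $\varphi G\varphi^{-1}=\mon(Z)$.
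\end{proof}

\begin{rmk}
Theorem \ref{lower} uses neither Section \ref{s2} nor Theorem \ref{smooth}, and it holds for all $(m,k)\neq(1,1),(1,2)$. For $m=1$ it recovers Markman's lower bound on $\mon$ for generalized Kummer manifolds.

For $k=1$ the discriminant group has order two, so $\Nn=\Or^+$. Monodromy operators preserve the orientation \cite[Lemma 1.13]{OPR24}, and therefore $\monlt(K_v)=\Or^+(H^2(K_v,\Z))$ for $k=1$ and every $m\geq2$. The case $m=2$ is in \cite{MR21}. For $k=2$ we obtain only the lower bound.
\end{rmk}

\appendix
\section{Some lattice theory}\label{app}

This appendix recalls Eichler transvections and proves the two lemmas used in Section \ref{s4}.

\subsection{Eichler transvections}
Let $L$ be an even lattice. An isometry is \emph{orientation preserving} if it preserves the orientation of maximal positive definite real subspaces. These isometries form the group $\Or^+(L)$, and those of determinant one form $\SO^+(L)$. Let $\SOt(L)$ be the subgroup of $\SO^+(L)$ acting trivially on the discriminant group. It is the kernel of the determinant on $\Nn(L)$, and it has finite index in $\Or(L)$. A vector $e$ has \emph{divisibility one} if $e\cdot L=\Z$.

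For $e\in L$ isotropic and $x\in e^\perp$, the formula
\begin{equation}\label{eichler}
t(e,x)z=z-(x\cdot z)e+(e\cdot z)x-\tfrac12x^2(e\cdot z)e
\end{equation}
defines an element of $\SOt(L)$. By \cite[Section 3.1]{GHS09}, for $g\in\Or(L)$ we have
\[t(e,x)t(e,x')=t(e,x+x'),\qquad t(e,e)=\id,\qquad g\,t(e,x)g^{-1}=t(ge,gx).\]
We write $E(e)=\{t(e,x):x\in e^\perp\}$. A \emph{standard basis} of the hyperbolic plane $U$ is a pair of isotropic vectors with product $1$.

\begin{thm}[{\cite[Propositions 3.3(i) and 3.4]{GHS09}}]\label{GHS}\leavevmode
\begin{enumerate}
\item $\SO^+(U^{\oplus3})$ is transitive on the primitive vectors of any given square.
\item Let $L$ be $U^{\oplus3}$ or $U^{\oplus3}\oplus\langle-2k\rangle$. Let $e,f$ be a standard basis of a hyperbolic plane in $L$ whose orthogonal complement $L_1$ contains another hyperbolic plane. Then the transvections $t(e,x)$ and $t(f,x)$, for $x\in L_1$, generate $\SOt(L)$.
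\end{enumerate}
\end{thm}

\subsection{Generation and rigidity}
Let $\Lambda=U^{\oplus3}\oplus\Z\delta$, with $\delta^2=-2k<0$. As before, $e_j,f_j$ is a standard basis of the $j$-th summand $U_j$.

\begin{lem}\label{key}
Let $q\in\Lambda$ be any isotropic vector of divisibility one. Then $\SO^+(U^{\oplus3})$ and $E(q)$ generate $\SOt(\Lambda)$.
\end{lem}

\begin{proof}
Write $q=z+a\delta$ with $z\in U^{\oplus3}$, and put $c=ka^2$, so that $z^2=2c$. A prime dividing $z$ would divide $2ka^2$, hence $2ka$, hence every element of $q\cdot\Lambda$. So $z$ is primitive. By Theorem \ref{GHS}(1), the orbit of $q$ under $\SO^+(U^{\oplus3})$ contains
\[q_1=e_1+cf_1+a\delta\qquad\text{and}\qquad q_2=(2c+1)f_1+e_2+cf_2+a\delta.\]
The generated group therefore contains $E(q_1)$ and $E(q_2)$. Now $q_1\cdot q_2=(2c+1)-2c=1$, so $q_1,q_2$ is a standard basis of a hyperbolic plane orthogonal to $U_3$. Apply Theorem \ref{GHS}(2).
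\end{proof}

Part (2) of the next lemma is an instance of the familiar fact that a lattice in a semisimple Lie group is not conjugate to a proper subgroup of itself. We include an algebraic proof.

\begin{lem}\label{rigid}
Let $\Nn=\Nn(\Lambda)$.
\begin{enumerate}
\item $\Nn$ acts irreducibly on $\Lambda_\C$.
\item If $\varphi\in\mathrm{GL}(\Lambda_\Q)$ and $\varphi\Nn\varphi^{-1}\subseteq\Nn$, then $\varphi\Nn\varphi^{-1}=\Nn$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $W$ be an invariant subspace containing a vector $z\neq0$. The isotropic vectors of $\Lambda$ span $\Lambda_\C$, so one of them, $e$, satisfies $e\cdot z\neq0$. For each $x\in e^\perp$, the space $W$ contains
\[\tfrac12\bigl(t(e,x)z-t(e,-x)z\bigr)=(e\cdot z)x-(x\cdot z)e.\]
The right side is a linear map on the six-dimensional space $e^\perp\otimes\C$, with kernel $\C e$. So every nonzero invariant subspace has dimension at least $5$. The invariant subspace $W^\perp$ has dimension at most $2$, so it is zero.

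(2) The bilinear form $\varphi(x)\cdot\varphi(x')$ is $\Nn$-invariant. By (1) and Schur's lemma it is a multiple of the given form. Hence conjugation by $\varphi$, which we denote by $\gamma$, preserves $\Or(\Lambda_\Q)$.

Let $R\subseteq\End(\Lambda)$ be the ring spanned over $\Z$ by $\Nn$. By (1) and Burnside's theorem it has full rank. We have $\gamma(R)\subseteq R$, and $\gamma$ has determinant $1$ on $\End(\Lambda_\Q)$, so $\gamma(R)=R$. Thus $\gamma$ is an automorphism of the group $\Gamma=R^\times\cap\Or(\Lambda_\Q)$, and $\Nn\subseteq\Gamma\subseteq\Or(\Lambda)$. It follows that $[\Gamma:\gamma(\Nn)]=[\Gamma:\Nn]<\infty$, and so $\gamma(\Nn)=\Nn$.
\end{proof}

\end{document}
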